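\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[all]{xy}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\Lax}{\mathcal L}
\newcommand{\U}{\mathbb U}
\newcommand{\Mnd}{\mathbb M\mathsf{nd}}
\newcommand{\Sqr}{\mathbb S\mathsf{qr}}

\begin{document}

\title[Multimonoidal monads via bimorphisms]{Multimonoidal monads via universal bimorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohm showed that, in a symmetric strict monoidal 2-category with monoidal Eilenberg--Moore construction and stable Linton coequalizers, passing to Eilenberg--Moore objects is a symmetric monoidal double functor from the double category of monads to the double category of squares. We give a short proof under the same hypotheses. It rests on one lemma: a bimorphism is universal if and only if its mate is invertible. The value of the double functor on a square is then the unique solution of one equation, and no diagram has to be chased to see that the compositions, the monoidal product and the symmetry are preserved. The original statement identifies canonically isomorphic coequalizers. We make this identification precise and show by an example that it cannot be avoided. The $(p+q)$-oidal structure on the Eilenberg--Moore object of a $(p,q)$-oidal monad is deduced directly.
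\end{abstract}

\maketitle

\section*{Introduction}

A monad $t$ on a category $A$ comes with a forgetful functor $u:A^t\to A$ from its category of algebras, and with a left adjoint $f$ of $u$. Let $s$ be a monad on $B$. A functor $g:A\to B$ can be carried over to the algebras in two ways. A suitable transformation $sg\to gt$ lifts $g$ along the forgetful functors; this is part of Street's \emph{formal theory of monads} \cite{Street}, which works in any 2-category. A suitable transformation $gt\to sg$ lifts $g$ along the free functors, provided that certain coequalizers, going back to Linton \cite{Linton}, are available.

Applied to a monoidal product, the first method gives the monoidal structure on the algebras of an \emph{opmonoidal} monad \cite{Moerdijk,McCrudden,Zawadowski}, and the second gives that on the algebras of a \emph{monoidal} monad \cite{Seal}. Aguiar, Haim and L\'opez Franco \cite{AHL} used both at once, for a category with $p+q$ compatible monoidal structures and a monad which is monoidal for $p$ of them and opmonoidal for the others. B\"ohm \cite{Bohm} extended this to symmetric strict monoidal 2-categories $\M$. Her main result, \cite[Theorem 8.1]{Bohm}, joins the two kinds of lifting into a symmetric monoidal double functor
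$$\mathbf K:\Mnd(\M)\to\Sqr(\M)$$
from the double category of monads to that of squares. Her proof, the only one in this generality known to us, first builds a 2-functor for each kind of lifting. It then defines $\mathbf K$ on squares by a map of coequalizer diagrams, and checks by separate diagram chases that this map exists and respects the identities and the two compositions.

The purpose of this paper is to prove the theorem without these computations. We replace each coequalizer by the \emph{bimorphism} $\rho:gu\to u\bar g$ which corresponds to it under $f\dashv u$. Such a $\rho$ is itself a square of $\Mnd(\M)$, and it comes from a coequalizer exactly when its mate $fg\to\bar gf$ is invertible. This condition is visibly stable under composition and monoidal product (Section \ref{sec:bim}). The graph of $\mathbf K$ is therefore a symmetric monoidal sub-double category of a product, and the theorem follows (Section \ref{sec:K}). Section \ref{sec:pq} derives the lifting of multimonoidal structures. No result of \cite{Bohm} is used in these proofs.

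The word `strict' needs comment. In \cite{Bohm} two coequalizers of the same pair are treated as equal, and with this convention $\mathbf K$ is strict. Without it the assertion is false, already for preordered sets (Example \ref{ex:strict}). We prove a strict statement that involves no choice of coequalizers (Proposition \ref{prop:U}). For any choice it gives $\mathbf K$ together with its coherent comparison isomorphisms (Theorem \ref{thm:K}). These are the isomorphisms that \cite{Bohm} treats as identities, and whenever they are identities our $\mathbf K$ is literally strict.

Several ingredients are known. Bimorphisms go back to Linton and Kock \cite{Kock}. For monoidal monads on categories, their relation to Linton coequalizers is used in \cite{Seal} and \cite[Section 3]{AHL}; the latter follows Hermida \cite{Hermida} in reducing associativity to the closure of universal maps under composition. Jakl, Marsden and Shah \cite{JMS} study bimorphisms for a general functor. The split coequalizer in Lemma \ref{lem:key} occurs in \cite[Section 3]{AHL} and \cite[Lemma 5.2]{Bohm}, and our criterion is a relative of the coincidence of Eilenberg--Moore and Kleisli objects in bicategories with stable local reflexive coequalizers, see \cite{GJ}. Double adjoints are described by universal squares in \cite{FGK2}, and \cite[Remark 8.2]{Bohm} observes, once $\mathbf K$ has been constructed, that it is a right adjoint whose counit consists of the squares $\rho$. Working with all choices at once is the idea of Makkai's anafunctors \cite{Makkai}. Our contribution is to start from the squares $\rho$ and to let the mate criterion do all the verifications.

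\section{Monads and Linton coequalizers}\label{sec:prelim}

This section fixes the notation and the hypotheses. In a 2-category $\M$, juxtaposition denotes horizontal composition and whiskering, and a dot denotes vertical composition. A monoidal product is written $\otimes$ and a symmetry $\sigma$. All monads have multiplication $\mu$ and unit $\eta$.

In the double category $\Sqr(\M)$, the horizontal and the vertical 1-cells are the 1-cells of $\M$. A square as on the left of
\begin{equation}\label{eq:squares}
\xymatrix{A\ar[r]^-h\ar[d]_-n\ar@{}[rd]|-{\omega}&C\ar[d]^-g\\ B\ar[r]_-k&D}
\qquad\qquad
\xymatrix{(A,t)\ar[r]^-{(h,\Xi)}\ar[d]_-{(n,\Phi)}\ar@{}[rd]|-{\omega}&(C,z)\ar[d]^-{(g,\Gamma)}\\ (B,s)\ar[r]_-{(k,\Theta)}&(D,v)}
\end{equation}
is a 2-cell $\omega:gh\to kn$, and squares compose by pasting.

The 0-cells of the double category $\Mnd(\M)$ of \cite{FGK1} are the monads in $\M$. Its horizontal 1-cells $(h,\Xi:zh\to ht)$ and vertical 1-cells $(g,\Gamma:gz\to vg)$ satisfy
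\begin{align}
\Xi\cdot\eta h&=h\eta,& \Xi\cdot\mu h&=h\mu\cdot\Xi t\cdot z\Xi,\notag\\
\Gamma\cdot g\eta&=\eta g,& \Gamma\cdot g\mu&=\mu g\cdot v\Gamma\cdot\Gamma z.\label{eq:Gamma}
\end{align}
A square as on the right of \eqref{eq:squares} is a 2-cell $\omega:gh\to kn$ such that
$$k\Phi\cdot\omega t\cdot g\Xi=\Theta n\cdot v\omega\cdot\Gamma h,$$
and compositions are again given by pasting.

If $\M$ is strict monoidal, then so are both double categories, componentwise. A symmetry of $\M$ induces symmetries on them. These consist of the 1-cells $\sigma$, respectively $(\sigma,1)$, taken both horizontally and vertically, and of squares whose 2-cells are identities.

Recall from \cite{Street} that $\M$ \emph{admits Eilenberg--Moore construction} if every monad $(A,t)$ has a 1-cell $u:A^t\to A$ and an action $a:tu\to u$ with the following property. For every $X$, the functor $x\mapsto(ux,ax)$ is an isomorphism from $\M(X,A^t)$ to the category of algebras of the monad $\M(X,t)$. By \cite[Theorem 2]{Street} there is then an adjunction $f\dashv u$, with unit $\eta$ and counit $\epsilon$, such that $uf=t$, $u\epsilon=a$ and $af=\mu$. We use the letters $u,a,f,\epsilon$ for all monads. The \emph{transpose} of a 2-cell $\theta:w\to uy$ is $\theta^\flat=\epsilon y\cdot f\theta:fw\to y$.

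Note that $(u,a):(A^t,1)\to(A,t)$ is a horizontal 1-cell. By its universal property, any horizontal 1-cell $(h,\Xi):(A,t)\to(C,z)$ determines a unique $\bar h:A^t\to C^z$ with
\begin{equation}\label{eq:hbar}
(u,a)(\bar h,1)=(h,\Xi)(u,a).
\end{equation}

For a vertical 1-cell $(g,\Gamma):(C,z)\to(D,v)$, put $r=\Gamma^\flat:fgz\to fg$. Its \emph{Linton pair} is the following parallel pair in $\M(C^z,D^v)$:
\begin{equation}\label{eq:Linton}
\xymatrix@C=40pt{fgzu\ar@<3pt>[r]^-{ru}\ar@<-3pt>[r]_-{fga}&fgu.}
\end{equation}
The Linton pair of an identity 1-cell is $(\epsilon fu,fa)$. It has the coequalizer $\epsilon:fu\to1$, this being the canonical presentation of the algebra $(u,a)$ by free algebras \cite[VI.7]{MacLane}.

\begin{definition}
Let $\M$ admit Eilenberg--Moore construction.

(1) We say that $\M$ has \emph{stable Linton coequalizers} if every pair \eqref{eq:Linton} has a coequalizer, which is preserved by whiskering with any 1-cell on either side.

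(2) If $\M$ is strict monoidal, its Eilenberg--Moore construction is \emph{monoidal} if the adjunction $f\dashv u$ of the monad $(I,1)$ is the identity adjunction, and that of a product of two monads is the product of their adjunctions. Equivalently, the comparison 1-cells $I\to I^1$ and $A^t\otimes B^s\to(A\otimes B)^{t\otimes s}$ are identities.
\end{definition}

These are the hypotheses of \cite[Theorem 8.1]{Bohm}. \emph{From now on, $\M$ admits Eilenberg--Moore construction and has stable Linton coequalizers.}

\section{Universal bimorphisms}\label{sec:bim}

Here we characterize the Linton coequalizers by a condition which is stable under all the operations in sight. Fix a vertical 1-cell $(g,\Gamma):(C,z)\to(D,v)$.

\begin{definition}
For 1-cells $x:X\to C^z$ and $y:X\to D^v$, a 2-cell $\theta:gux\to uy$ is a \emph{bimorphism} if
\begin{equation}\label{eq:bim}
\theta\cdot gax=ay\cdot v\theta\cdot\Gamma ux.
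\end{equation}
\end{definition}

If $y=y'w$, then \eqref{eq:bim} says precisely that $\theta$ is a square of $\Mnd(\M)$ as on the left below. In particular, a bimorphism $\rho:gu\to u\bar g$, for any 1-cell $\bar g:C^z\to D^v$, is a square as on the right.
\begin{equation}\label{eq:bimsq}
\xymatrix@C=45pt{(X,1)\ar[r]^-{(ux,ax)}\ar[d]_-{(w,1)}\ar@{}[rd]|-{\theta}&(C,z)\ar[d]^-{(g,\Gamma)}\\ (Y,1)\ar[r]_-{(uy',ay')}&(D,v)}
\qquad
\xymatrix@C=35pt{(C^z,1)\ar[r]^-{(u,a)}\ar[d]_-{(\bar g,1)}\ar@{}[rd]|-{\rho}&(C,z)\ar[d]^-{(g,\Gamma)}\\ (D^v,1)\ar[r]_-{(u,a)}&(D,v)}
\end{equation}
Such a $\rho$ has a transpose $\pi=\rho^\flat:fgu\to\bar g$ and a \emph{mate} $\varphi=\pi f\cdot fg\eta:fg\to\bar gf$. By a triangle identity, $\pi=\bar g\epsilon\cdot\varphi u$.

\begin{lemma}\label{lem:key}
Transposition is a bijection from the bimorphisms $\rho:gu\to u\bar g$ to the 2-cells $\pi:fgu\to\bar g$ which coequalize \eqref{eq:Linton}. For such a $\rho$ the following are equivalent.
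\begin{enumerate}
\item[(i)] $\pi$ is a coequalizer of \eqref{eq:Linton}.
\item[(ii)] Every bimorphism $gux\to uy$ equals $u\kappa\cdot\rho x$ for a unique $\kappa:\bar gx\to y$.
\item[(iii)] The mate $\varphi$ is invertible.
\end{enumerate}
\end{lemma}

We call $\rho$ \emph{universal} if these conditions hold. By (i), every vertical 1-cell has a universal bimorphism.

\begin{proof}
Since $ay\cdot v\theta=u\theta^\flat$, the transpose of equation \eqref{eq:bim} is $\theta^\flat\cdot fgax=\theta^\flat\cdot rux$. So the bimorphisms $gux\to uy$ correspond to the 2-cells $fgux\to y$ which coequalize the Linton pair whiskered with $x$. The case $x=1$ is the first claim. As $(u\kappa\cdot\rho x)^\flat=\kappa\cdot\pi x$, condition (ii) says that $\pi x$ is a coequalizer for every $x$. By stability this is equivalent to (i).

The transposes of the axioms \eqref{eq:Gamma} are $r\cdot fg\eta=1$ and $r\cdot fg\mu=r\cdot rz$. Hence $r$ is a coequalizer of $(rz,fg\mu)$, split by $fg\eta$ and $fgz\eta$. This pair is the Linton pair whiskered with $f$. So $\pi f$ factors through $r$, and the factor is $\pi f\cdot fg\eta$:
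\begin{equation}\label{eq:factor}
\pi f=\varphi\cdot r.
\end{equation}
If (i) holds, then $\pi f$ and $r$ are coequalizers of the same pair, whence (iii).

For the converse, consider
$$
\xymatrix@C=50pt{
fgzu\ar@<3pt>[r]^-{ru}\ar@<-3pt>[r]_-{fga}\ar[d]_-{\varphi zu}&fgu\ar[r]^-\pi\ar[d]^-{\varphi u}&\bar g\ar@{=}[d]\\
\bar gfzu\ar@<3pt>[r]^-{\bar g\epsilon fu}\ar@<-3pt>[r]_-{\bar gfa}&\bar gfu\ar[r]_-{\bar g\epsilon}&\bar g.}
$$
We have seen that the right square commutes. The left square commutes for the lower arrows by the interchange law. For the upper arrows, both paths equal $\pi fu$, by \eqref{eq:factor} and the right square. The bottom row is the Linton coequalizer of an identity 1-cell whiskered with $\bar g$, so it is a coequalizer. If $\varphi$ is invertible, then the top row is one as well.
\end{proof}

\begin{lemma}\label{lem:closed}
\emph{(1)} The identity of $u$ is a universal bimorphism for the identity vertical 1-cell. If $\rho$ and $\rho'$ are universal for composable vertical 1-cells $(g,\Gamma)$ and $(g',\Gamma')$, then $\rho'\bar g\cdot g'\rho$ is universal for their composite.

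\emph{(2)} If $\M$ is strict monoidal with monoidal Eilenberg--Moore construction, then the product $\rho\otimes\rho'$ of any two universal bimorphisms is universal.

\emph{(3)} If $\M$ is also symmetric, then the identity $\sigma(u\otimes u)=(u\otimes u)\sigma$ is a universal bimorphism for $(\sigma,1)$.
\end{lemma}

\begin{proof}
Each of these 2-cells is a bimorphism, being an identity square, a vertical composite of squares \eqref{eq:bimsq}, a product of such squares, or a naturality square of the symmetry in $\Mnd(\M)$. Taking mates respects identities and pasting \cite[Section 2]{KS}, so the mates in (1) are $1$ and $\bar g'\varphi\cdot\varphi'g$. In (2) and (3) the adjunctions involved are products of adjunctions. So the mate is $\varphi\otimes\varphi'$ in (2), and it is $1$ in (3) by the 2-naturality of $\sigma$. All these mates are invertible.
\end{proof}

\section{The Eilenberg--Moore double functor}\label{sec:K}

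We now write down the graph of the desired double functor.

Let $\Lax$ be the 2-category of arrows and lax squares in $\M$. Its 0-cells are the 1-cells of $\M$. A 1-cell from $e:\bar C\to C$ to $e':\bar D\to D$ is a triple
$$(g:C\to D,\quad\bar g:\bar C\to\bar D,\quad\rho:ge\to e'\bar g).$$
Composition is given by $(g',\bar g',\rho')(g,\bar g,\rho)=(g'g,\bar g'\bar g,\rho'\bar g\cdot g'\rho)$. A 2-cell $(g,\bar g,\rho)\to(k,\bar k,\tau)$ is a pair $(\omega:g\to k,\ \bar\omega:\bar g\to\bar k)$ with $e'\bar\omega\cdot\rho=\tau\cdot\omega e$, and 2-cells compose componentwise. If $\M$ is (symmetric) strict monoidal, then so is $\Lax$, with the componentwise product and the symmetry $(\sigma,\sigma,1)$. The two projections $\Lax\to\M$, to the barred and to the unbarred components, are 2-functors which preserve this structure strictly.

Let $\U$ consist of the following cells of the product $\Mnd(\M)\times\Sqr(\Lax)$.
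\begin{itemize}
\item 0-cells: a monad $(A,t)$, paired with $u:A^t\to A$.
\item Horizontal 1-cells: $(h,\Xi)$, paired with $(h,\bar h,1)$, where $\bar h$ is as in \eqref{eq:hbar}.
\item Vertical 1-cells: $(g,\Gamma)$, paired with $(g,\bar g,\rho_g)$, where $\rho_g$ is \emph{any} universal bimorphism for $(g,\Gamma)$.
\item Squares: all pairs of squares $\omega$ and $(\omega,\bar\omega)$ whose sides are such 1-cells.
\end{itemize}
Thus a square of $\U$ is a square $\omega$ as on the right of \eqref{eq:squares}, together with a 2-cell $\bar\omega:\bar g\bar h\to\bar k\bar n$ such that
\begin{equation}\label{eq:bar}
u\bar\omega\cdot\rho_g\bar h=k\rho_n\cdot\omega u.
\end{equation}
Let $\mathbf P:\U\to\Mnd(\M)$ be the first projection, and let $\mathbf Q:\U\to\Sqr(\M)$ be the projection to $A^t$, $\bar h$, $\bar g$ and $\bar\omega$. Note that $\mathbf P$ is bijective on 0-cells and on horizontal 1-cells. By Lemma \ref{lem:key}, the preimages of a vertical 1-cell correspond to the coequalizers of its Linton pair.

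\begin{proposition}\label{prop:U}
\emph{(1)} $\U$ is a double category, and $\mathbf P$ and $\mathbf Q$ are strict double functors. Given a square of $\Mnd(\M)$ and preimages of its two vertical sides, exactly one square of $\U$ with these sides lies over it.

\emph{(2)} If $\M$ is strict monoidal with monoidal Eilenberg--Moore construction, then $\U$, $\mathbf P$ and $\mathbf Q$ are strict monoidal.

\emph{(3)} If $\M$ is also symmetric, then so are $\U$, $\mathbf P$ and $\mathbf Q$.
\end{proposition}

\begin{proof}
The right-hand side of \eqref{eq:bar} is the horizontal composite of the squares $\rho_n$ and $\omega$ of $\Mnd(\M)$. By \eqref{eq:hbar}, this composite has top side $(u\bar h,a\bar h)$ and bottom side $(u\bar k,a\bar k)$, and its left side is $(\bar n,1)$. So by \eqref{eq:bimsq} it is a bimorphism $gu\bar h\to u\bar k\bar n$. By Lemma \ref{lem:key}(ii), equation \eqref{eq:bar} has exactly one solution $\bar\omega$.

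For everything else, it suffices that $\U$ be closed in $\Mnd(\M)\times\Sqr(\Lax)$ under the relevant operations: the axioms are then inherited, and the projections preserve the operations. The only condition on a pair of squares, apart from its sides, is that the two components $\omega$ agree, and all operations respect this. So only the 0-cells and 1-cells need attention. For 0-cells, closure under the product and the unit is the monoidality of the Eilenberg--Moore construction. For horizontal 1-cells, the uniqueness in \eqref{eq:hbar} gives
$$\bar1=1,\qquad\overline{h'h}=\bar h'\bar h,\qquad\overline{h\otimes h'}=\bar h\otimes\bar h',\qquad\bar\sigma=\sigma.$$
For vertical 1-cells, closure is Lemma \ref{lem:closed}.
\end{proof}

Now choose a coequalizer of the Linton pair of each vertical 1-cell, taking $\epsilon$ for the identities. This selects a preimage under $\mathbf P$ of every cell, and applying $\mathbf Q$ to it defines $\mathbf K$:
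$$\mathbf K(A,t)=A^t,\qquad\mathbf K(h,\Xi)=\bar h,\qquad\mathbf K(g,\Gamma)=\bar g,\qquad\mathbf K\omega=\bar\omega.$$
By Lemma \ref{lem:closed}, the 1-cells $\bar g'\bar g$, $\bar g\otimes\bar g'$ and $\sigma$ are coequalizers of the Linton pairs of $g'g$, $g\otimes g'$ and $(\sigma,1)$. We call their canonical isomorphisms with the chosen coequalizers the \emph{comparisons}.

\begin{theorem}[{\cite[Theorem 8.1]{Bohm}}]\label{thm:K}
Let $\M$ be a 2-category which admits Eilenberg--Moore construction and has stable Linton coequalizers.

\emph{(1)} $\mathbf K:\Mnd(\M)\to\Sqr(\M)$ is a double functor. It preserves the identities and the horizontal composition strictly, and the vertical composition up to the comparisons $\overline{g'g}\cong\bar g'\bar g$.

\emph{(2)} If $\M$ is strict monoidal with monoidal Eilenberg--Moore construction, then $\mathbf K$ is monoidal. It preserves the unit and the products of 0-cells and of horizontal 1-cells strictly, and the other products up to the comparisons $\overline{g\otimes g'}\cong\bar g\otimes\bar g'$.

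\emph{(3)} If $\M$ is also symmetric, then $\mathbf K$ preserves the symmetry, up to the comparisons for the vertical 1-cells $(\sigma,1)$.

The comparisons satisfy all the naturality and coherence axioms. Whenever they are identities, $\mathbf K$ is a strict, strict monoidal, or symmetric strict monoidal double functor, respectively.
\end{theorem}

\begin{proof}
Take two preimages of the same vertical 1-cell. By Proposition \ref{prop:U}, there is a unique square of $\U$ between them which lies over the identity square. Its equation \eqref{eq:bar} reads $u\bar\omega\cdot\rho_1=\rho_2$, that is, $\bar\omega\cdot\pi_1=\pi_2$. So $\mathbf Q$ takes it to the canonical isomorphism between the two coequalizers. Thus every comparison is the image of a square of $\U$ lying over an identity square.

The assertions on 0-cells and 1-cells were shown above. Each assertion on squares, including each naturality or coherence axiom, is the image under $\mathbf Q$ of an equation between two squares of $\U$ with the same sides. Under $\mathbf P$ the comparisons become identities, and these two squares become the same square of $\Mnd(\M)$. So they are equal by Proposition \ref{prop:U}.
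\end{proof}

\begin{remark}
This $\mathbf K$ is the double functor of \cite{Bohm}. On 0-cells and 1-cells the definitions are the same. Let $\psi:fk\to\bar kf$ be the mate of the identity $ku=u\bar k$; it is the 2-cell with $u\psi=\Theta$. The transpose of \eqref{eq:bar} is
$$\bar\omega\cdot\pi_g\bar h=\bar k\pi_n\cdot\psi nu\cdot f\omega u,$$
which is the defining property of $\mathbf K\omega$ in \cite[(8.1)]{Bohm}. The equalities between coequalizers in \cite[Lemma 5.2 and Proposition 5.3]{Bohm} amount to treating the mates $\varphi$ and the comparisons as identities.
\end{remark}

In general, no choice of coequalizers turns all the comparisons into identities.

\begin{example}\label{ex:strict}
Let $\M$ be the 2-category of preordered sets, with $A^t=\{x\in A\mid tx\le x\}$. Parallel 2-cells are equal, so $\M$ has stable Linton coequalizers. Let $A=\{0,1\}$ with $0\le1\le0$. Let $B$ be $A$ with a new, strictly larger element $\top$ adjoined, and let $s$ be the monad on $B$ which is constant at $\top$. The inclusion $A\to B$ and any retraction $B\to A$ are vertical 1-cells
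$$(A,1)\to(B,s)\to(A,1)$$
whose composite is the identity. A strict double functor taking each monad to its Eilenberg--Moore object would make the two-element set $A^1$ a retract of $B^s=\{\top\}$. So there is none. The same argument applies to the 2-category of categories with reflexive coequalizers in \cite[Remark 5.5]{Bohm}.
\end{example}

\section{$(p+q)$-oidal Eilenberg--Moore objects}\label{sec:pq}

In this last section $\M$ satisfies all the hypotheses of Theorem \ref{thm:K}, and we deduce the lifting result which motivates the theorem. Put $N=p+q$.

Starting from $\M$, pass $p$ times to the 2-category of pseudomonoids and monoidal 1-cells, and then $q$ times to that of pseudomonoids and opmonoidal 1-cells. The 0-cells of the result are the \emph{$N$-oidal objects} of $\M$, and its monads are the \emph{$(p,q)$-oidal monads}; see \cite[Chapter 7]{AM}, \cite{AHL} and \cite{Bohm}. We spell these definitions out.

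An $N$-oidal object is a 0-cell $A$ with the following data.
\begin{itemize}
\item \emph{Operations} $m_i^c:A^{\otimes c}\to A$, for $1\le i\le N$ and $c\in\{0,2\}$.
\item \emph{Constraints}: for each $i$, invertible associativity and unit 2-cells for the multiplication $m_i^2$ and the unit $m_i^0$; and for $i<j$, interchange 2-cells
$$m_i^c\,(m_j^d)^{\otimes c}\to m_j^d\,(m_i^c)^{\otimes d}\,\sigma,$$
where $\sigma$ is the shuffle $(A^{\otimes d})^{\otimes c}\to(A^{\otimes c})^{\otimes d}$.
\end{itemize}
There are three groups of axioms. First, each $i$ gives a pseudomonoid. Second, for $i<j$, the operations $m_j^d$ are monoidal 1-cells, and the associativity and unit constraints of index $j$ are monoidal 2-cells, for the $i$th structure. Third, for $i<j<l$, the interchange 2-cells of $j$ and $l$ are monoidal for the $i$th structure.

All we need is the shape of these axioms. Each one equates two pastings of constraints. Their common source is a composite $w_1w_2\cdots w_N$, where $w_i$ is built from $m_i^0$, $m_i^2$, identities and symmetries by composition and $\otimes$. For example, an axiom saying that a 2-cell $x\to y$ is monoidal for the $i$th structure has source $m_i^cx^{\otimes c}$.

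A $(p,q)$-oidal monad on $A$ is a monad $t$ with 2-cells
$$m_i^c\,t^{\otimes c}\to t\,m_i^c\quad(i\le p),\qquad\qquad t\,m_j^c\to m_j^c\,t^{\otimes c}\quad(j>p).$$
The (op)monoidality of $\mu$ and $\eta$ says that these make each $m_i^c$ a vertical, and each $m_j^c$ a horizontal 1-cell $(A,t)^{\otimes c}\to(A,t)$. The remaining axioms say that each constraint is a square of $\Mnd(\M)$. This square has identity horizontal sides if its indices are at most $p$, and identity vertical sides if they exceed $p$. For $i\le p<j$, the interchange 2-cell is a square with right side $m_i^c$ and bottom side $m_j^d$.

\begin{corollary}
For any $(p,q)$-oidal monad $(A,t)$, the Eilenberg--Moore object $A^t$ is $(p+q)$-oidal. Its last $q$ pseudomonoid structures are strict liftings along $u$. Its first $p$ pseudomonoid structures are liftings along $f$, up to the isomorphisms $\varphi$.
\end{corollary}

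\begin{proof}
Choose a universal bimorphism for each $m_i^c$ with $i\le p$. Every operation is then a 1-cell of $\U$, and so gives a 1-cell $u^{\otimes c}\to u$ of $\Lax$. Form the sides of each constraint from these 1-cells, using the operations of $\U$. By Proposition \ref{prop:U} the constraint lifts uniquely to a square of $\U$, hence to a 2-cell of $\Lax$. The inverse of an associativity or unit constraint is again a square, so by uniqueness these constraints lift to invertible 2-cells.

Each axiom now asks for the equality of two parallel 2-cells $(\omega,\kappa_1)$ and $(\omega,\kappa_2)$ of $\Lax$; their first components agree since the axiom holds for $A$. Their source is a vertical 1-cell $w_1\cdots w_p$ of $\U$ composed after a horizontal one, $w_{p+1}\cdots w_N$. So it has the form $(gh,\bar g\bar h,\rho\bar h)$ with $\rho$ universal. By the definition of a 2-cell of $\Lax$ we have $u\kappa_1\cdot\rho\bar h=u\kappa_2\cdot\rho\bar h$, and Lemma \ref{lem:key}(ii) gives $\kappa_1=\kappa_2$.

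Thus $u$ is an $N$-oidal object of $\Lax$ lying over $A$, and its other projection makes $A^t$ an $N$-oidal object of $\M$. For $j>p$ we have $u\bar m_j^c=m_j^cu^{\otimes c}$. For $i\le p$ we have the isomorphisms $\varphi:fm_i^c\to\bar m_i^cf^{\otimes c}$. These are compatible with the constraints by \eqref{eq:bar} and by its mate, respectively.
\end{proof}

\end{document}
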